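\documentclass[a4paper,UKenglish,autoref]{lipics-v2021}
\usepackage{amsmath}
\hideLIPIcs
\nolinenumbers

\title{A $(2+\epsilon)$-approximation for the unweighted Small Cuts Cover problem}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A $(2+\epsilon)$-approximation for unweighted Small Cuts Cover}
\authorrunning{Claude}
\Copyright{Claude}
\keywords{small cuts, pliable set-family, connectivity augmentation, approximation algorithm}

\begin{document}
\maketitle

\def\sem{\setminus}
\def\subs{\subseteq}
\def\empt{\emptyset}
\def\eps{\epsilon}
\def\si{\sigma}
\def\Si{\Sigma}
\def\Ga{\Gamma}
\def\ph{\varphi}
\def\BB{{\cal B}}
\def\FF{{\cal F}}
\def\GG{{\cal G}}
\def\TT{{\cal T}}
\def\opt{{\sf opt}}

\begin{abstract}
The {\sc Small Cuts Cover} problem asks for a cheapest set of links that covers every cut of size $<k$ of a given graph.
Ratio $2$ is classical when these cuts form an uncrossable family.
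For general $k$ the known ratios come from the primal-dual method: they went down from $16$ to $5$,
and recently to $4.542$ [Nutov and Koren, 2026], and nothing better was known for unit costs.
We show that for unit costs the problem admits ratio $2+\eps$, for every $k$ and every fixed $\eps>0$.
The result holds for strongly pliable set families, given two natural oracles.
We also give a simple greedy algorithm whose solution has size at most $3$ times the value of the standard LP.
In contrast, the classic and the multi-rate primal-dual algorithms have ratio at least $4$ already for unit costs.
We do not improve the ratio for arbitrary costs.
\end{abstract}

\section{Introduction} \label{s:intro}

Let $V$ be a set of $n$ nodes. An edge {\bf covers} a set $S \subs V$ if exactly one of its ends lies in $S$.
An edge set covers a set-family if each member of the family is covered by one of its edges.
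For a graph $H$ on $V$ we write $d_H(S)$ for the number, or the total capacity, of the edges of $H$ that cover $S$.
We study the unit cost case of {\sc Small Cuts Cover}.

\begin{center}
\fbox{\begin{minipage}{0.96\textwidth} \noindent
\underline{\sc Min-Size Small Cuts Cover} \\
{\em Input:} A graph $H$ on $V$, a set $E$ of additional edges on $V$ called {\bf links}, an integer $k$. \\
{\em Output:} A min-size $J \subs E$ that covers $\FF_H^k=\{\empt \ne S \subsetneq V: d_H(S)<k\}$.
\end{minipage}} \end{center}

Our algorithms use very little about the family $\FF_H^k$, so we describe them for a more general problem.

\begin{center}
\fbox{\begin{minipage}{0.96\textwidth} \noindent
\underline{\sc Min-Size Set-Family Edge-Cover} \\
{\em Input:} A set-family $\FF$ on $V$ and a set $E$ of links that covers $\FF$. \\
{\em Output:} A min-size $J \subs E$ that covers $\FF$.
\end{minipage}} \end{center}

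The inclusion-minimal members of $\FF$ are its {\bf cores}.
For an edge set $I$, the {\bf residual family} $\FF^I$ consists of the members of $\FF$ that no edge of $I$ covers.

\begin{definition}
Sets $A,B$ {\bf overlap} if none of $A \cap B$, $A \sem B$, $B \sem A$ is empty,
and they {\bf cross} if in addition $A \cup B \ne V$.
A family is {\bf symmetric} if it is closed under taking complements.
A symmetric family $\FF$ with $\empt \notin \FF$ is {\bf strongly pliable} if any crossing $A,B \in \FF$ satisfy
\begin{eqnarray}
A \cap B \in \FF & \mbox{or} & A \cup B \in \FF, \label{e:iu} \\
A \sem B \in \FF & \mbox{or} & B \sem A \in \FF. \label{e:diff}
\end{eqnarray}
\end{definition}

Strong pliability can also be defined without symmetry, but the general case reduces to the symmetric one, see \cite{NK}.
The family $\FF_H^k$ is strongly pliable since $d_H$ is symmetric and submodular.
We access $\FF$ through two queries, which we assume can be answered in polynomial time for any edge set $I$ on $V$:
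\begin{enumerate}[(Q1)]
\item List the cores of $\FF^I$.
\item Given nodes $u,v$, decide whether some member of $\FF^I$ contains exactly one of them.
\end{enumerate}
For $\FF_H^k$, query (Q1) is implemented in \cite{BCGI}, and (Q2) is one minimum cut computation in $H$ with the edges of $I$ contracted.

The benchmark for problems of this kind is ratio $2$, which Williamson, Goemans, Mihail, and Vazirani \cite{WGMV}
obtained for uncrossable families by a primal-dual algorithm.
Let $\lambda$ be the edge-connectivity of $H$.
Their result applies to {\sc Small Cuts Cover} when $k=\lambda+1$, and when $k=\lambda+2$ and $\lambda$ is even.
For $k=\lambda+1$, the factor $2$ was beaten first for unit costs \cite{BGJ}, and ratio $1.5+\eps$ is now known for arbitrary costs \cite{TZ}.
Repeated augmentation gives ratio $k-\lambda+1+\eps$ \cite{N-near}.

The first constant ratio for all $k$, namely $16$, is due to Bansal, Cheriyan, Grout, and Ibrahimpur \cite{BCGI},
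who analyzed the algorithm of \cite{WGMV}.
Sharper analyses \cite{N-prel,B,N-MFCS,SBC} reduced the bound to $5$, which is the exact ratio of that algorithm \cite{N-tight}.
Nutov and Koren \cite{NK} then reached $(3+\sqrt{37})/2<4.542$ by letting dual variables grow at different rates.
Iterative rounding does not apply directly, since the standard LP has basic solutions in which all values are small \cite{SBC2}.
As far as we know, $4.542$ is also the best previous ratio for unit costs.
We show that for unit costs the benchmark can be approached arbitrarily closely.

\begin{theorem} \label{t:main}
For every fixed $\eps>0$, {\sc Min-Size Set-Family Edge-Cover} with a strongly pliable family
admits a deterministic polynomial time $(2+\eps)$-approximation algorithm.
In particular this holds for {\sc Min-Size Small Cuts Cover}, with $k$ part of the input.
\end{theorem}

The running time is $n^{(1/\eps)^{O(1/\eps)}}$.
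The basic subroutine involves no enumeration and is of interest on its own.
Let $\opt^*$ be the minimum of $\sum_{e \in E} x_e$ over all $x \ge 0$ such that the links covering any member of $\FF$ have total $x$-value at least $1$.

\begin{theorem} \label{t:three}
For a strongly pliable family $\FF$, a greedy algorithm finds in polynomial time a cover of size at most $3\,\opt^*$.
\end{theorem}

Thus for unit costs the integrality gap of the standard LP lies between $2$ and $3$;
the lower bound is given by $k=1$, an edgeless graph $H$, and a cycle of links.
Neither theorem follows from a better analysis of the earlier algorithms:
in Sect.~\ref{s:example} we give unit cost instances on which the ratios of the algorithms of \cite{WGMV} and \cite{NK} tend to $4$.

Let us explain the approach. Let $\nu$ be the number of cores and let $J$ be an optimal solution.
The cores are disjoint, so $\nu \le 2|J|$, and we can afford any link that decreases $\nu$.
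When there is no such link, we show how to spend one extra link so that {\em all} links covering some core become useless.
One of them belongs to $J$. Hence the greedy algorithm picks at most $\nu+q$ links,
where $q$ is the number of extra links, and these are charged to a set $P \subs J$ of $q$ distinct links.
This gives ratio $3$.

A link of $P$ is charged three times: once for each of its ends, and once for an extra link.
Had we started by picking $P$, its links would have been charged twice: once to pick them and once for an extra link.
We do not know $P$. However, the greedy run reveals small regions that contain almost all of $P$, and in these regions we can enumerate.
So we discard the solution, restart from the best link sets of the regions, and repeat as long as a simple potential decreases.
Keeping the regions small forces us to leave a few cores uncovered.
A second restarting argument of the same type covers them without increasing the ratio.

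Several ingredients have earlier counterparts.
Lemma~\ref{l:basic} collects known facts.
Lemma~\ref{l:unsplit} is an abstract version of a consequence of the existence of pendant pairs in graphs (see \cite{NI}),
and one step of its proof is modeled on the proof in \cite{NK} that the hitting digraph is acyclic.
Charging to sets that no link can leave is the idea behind leaf-closed subtrees in tree augmentation \cite{EFKN},
and lower bounds by link-disjoint cuts appear in \cite{KV}.
Solving small pieces of an instance exactly is used in \cite{A}, and cutting a tree at every $h$-th level is the shifting technique of \cite{Baker}.
What we add is the following.
\begin{enumerate}[(i)]
\item A greedy step for strongly pliable families that needs no reverse delete (Lemma~\ref{l:step}).
\item A restarting method that removes the third charge.
It replaces the entire partial solution, so no exchange argument between two covers is needed.
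\end{enumerate}

Sect.~\ref{s:properties} contains the structural lemmas, and Sect.~\ref{s:greedy} presents the greedy algorithm and proves Theorem~\ref{t:three}.
In Sect.~\ref{s:ratio} we derive Theorem~\ref{t:main} from a lemma on partial covers, whose proof is given in Sect.~\ref{s:lemma}.
The example for the primal-dual algorithms is in Sect.~\ref{s:example}.

\section{Cores of strongly pliable families} \label{s:properties}

Fix a node $r$. By symmetry it suffices to cover the members of $\FF$ that do not contain $r$, and any two of these that overlap also cross.
So from now on we work with families of the following type.

\begin{definition}
A {\bf rooted family} is a family $\FF$ of non-empty subsets of $V \sem \{r\}$ such that
(\ref{e:iu}) and (\ref{e:diff}) hold for all overlapping $A,B \in \FF$.
For $W \subs V$ let $\FF[W]=\{A \in \FF: A \subs W\}$.
The number of cores of $\FF$ is denoted by $\nu(\FF)$.
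\end{definition}

An edge that covers neither $A$ nor $B$ covers none of $A \cap B$, $A \cup B$, $A \sem B$, $B \sem A$.
Hence if $\FF$ is rooted then so are $\FF^I$ and $\FF[W]$.
Our queries remain available for these families,
since restricting to $W$ has the same effect as adding an edge from $r$ to every other node outside $W$.

\begin{definition}
A set $A$ {\bf splits} a set $C$ if it contains some but not all nodes of $C$.
A {\bf halo set} of a core $C$ is a member of $\FF$ that contains $C$ and contains no other core.
\end{definition}

\begin{lemma} [\cite{BCGI,SBC,NK}] \label{l:basic}
The following holds for a rooted family $\FF$.
\begin{enumerate}[(i)]
\item If $A \in \FF$ splits a core $C$ then $A \cup C, A \sem C \in \FF$. The cores are pairwise disjoint.
\item A member of $\FF$ splits at most one core.
\item The halo sets of a core form a chain under inclusion.
\end{enumerate}
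\end{lemma}
\begin{proof}
In (i), the minimality of $C$ implies that $A,C$ overlap and that $A \cap C, C \sem A \notin \FF$; now apply (\ref{e:iu}) and (\ref{e:diff}).
Since $A \sem C \in \FF$, the set $A$ is not a core, so no core splits another.
If $A$ splits two cores $C,D$, then $A \cup C, A \cup D \in \FF$ overlap,
and their differences $C \sem A$, $D \sem A$ are proper subsets of cores, contradicting (\ref{e:diff}).
If two halo sets of $C$ overlap, then neither of their differences contains a core, again contradicting (\ref{e:diff}).
\end{proof}

A {\bf transversal} of $\FF$ is a node set that meets every member of $\FF$.
By (i), $\nu(\FF)$ equals both the maximum number of pairwise disjoint members of $\FF$ and the minimum size of a transversal.
In particular, $\nu$ does not increase when we pass to a subfamily.

\begin{lemma} \label{l:unsplit}
Every non-empty rooted family $\FF$ has a core that is split by no member of $\FF$.
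\end{lemma}
\begin{proof}
Let $\FF$ be a counterexample with the fewest members, so every core is split by some member.
For distinct cores $D,C$ put an arc $D \to C$ if every member that splits $D$ contains $C$.
We first show that there is no directed cycle.

Suppose that $D_1 \to \cdots \to D_p \to D_{p+1}=D_1$ is a simple cycle.
We prove by induction on $i=2,\ldots,p$ that some $Y \in \FF$ splits $D_1$ and contains $D_2 \cup D_i$,
and that no member that splits $D_i$ contains $D_1$.
For $i=p$ this contradicts the arc $D_p \to D_1$.
For $i=2$ we can take as $Y$ any member that splits $D_1$.
Given $Y$ for the index $i$, let $X \in \FF$ split $D_i$; then $D_{i+1} \subs X$.
If $D_1 \subs X$ then $X,Y$ overlap, and:
\begin{itemize}
\item $X \sem Y$ splits $D_1$ and does not contain $D_2$, so $X \sem Y \notin \FF$.
\item $Y \sem X$ splits $D_i$ and does not contain $D_{i+1}$, so $Y \sem X \notin \FF$.
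\end{itemize}
This contradicts (\ref{e:diff}). Thus $D_1 \not\subs X$, and $X \cap D_1=\empt$ by Lemma~\ref{l:basic}(ii).
Now let $i<p$. If $D_{i+1} \subs Y$ then $Y$ also serves for the index $i+1$.
Otherwise $X,Y$ overlap, and $X \cap Y \notin \FF$ because it splits $D_i$ without containing $D_{i+1}$.
Hence $X \cup Y \in \FF$ by (\ref{e:iu}), and this set serves for the index $i+1$.

Consequently, there is a core $C$ that no arc enters. Let $X$ be an inclusion-maximal member that splits $C$.
The rooted family $\FF'=\FF[X \sem C]$ is non-empty by Lemma~\ref{l:basic}(i), and it has fewer members than $\FF$.
Let $D$ be a core of $\FF'$; it is also a core of $\FF$.
As there is no arc $D \to C$, some $Y \in \FF$ splits $D$ and does not contain $C$, and then $Y \cap C=\empt$ by Lemma~\ref{l:basic}(ii).
We claim that $X \cap Y \in \FF$. This is clear if $Y \subs X$.
Otherwise $X,Y$ overlap, and $X \cup Y \notin \FF$ by the maximality of $X$, so the claim follows from (\ref{e:iu}).
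Thus $X \cap Y$ is a member of $\FF'$ that splits $D$.
Hence $\FF'$ is a smaller counterexample, a contradiction.
\end{proof}

A core as in Lemma~\ref{l:unsplit} can be found using (Q1) and (Q2).

\section{The greedy algorithm} \label{s:greedy}

In this section $\FF$ is a rooted family and $E$ is a link set that need not cover $\FF$.
We write $\FF^f$ for $\FF^{\{f\}}$, and call a link $f$ {\bf reducing} for $\FF$ if $\nu(\FF^f)<\nu(\FF)$.

\begin{lemma} \label{l:reducing}
Let $f$ be a link that covers a core $D$ of $\FF$ and is not reducing.
Then some $Z \in \FF$ contains $D$ and both ends of $f$, and meets no other core of $\FF$.
\end{lemma}
\begin{proof}
The family $\FF^f$ has $\nu(\FF)$ cores. They are disjoint, and each contains a core of $\FF$.
So each of them contains exactly one core of $\FF$, and each core of $\FF$ lies in one of them.
Let $Z$ be the one that contains $D$. It contains an end of $f$ and is not covered by $f$, so it contains both ends.
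\end{proof}

Say that a set $U$ {\bf encloses} a set $C$ if $U$ contains $C$ and both ends of every link in $E$ that covers $C$.
The next lemma describes one step of the algorithm.

\begin{lemma} \label{l:step}
Suppose that $\FF \ne \empt$ and that every core is covered by some link.
Then one can find in polynomial time a set $I \subs E$ that covers at least one core and satisfies one of the following.
\begin{enumerate}[(a)]
\item $|I| \le \nu(\FF)-\nu(\FF^I)$.
\item $|I| \le \nu(\FF)-\nu(\FF^I)+1$, and we also find a core $C$ of $\FF$ and a set $U \in \FF^I$
such that $U$ encloses $C$ and no member of $\FF^I$ splits $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
A reducing link gives (a), so assume that there is none.
Let $D_1,\ldots,D_\nu$ be the cores. By Lemma~\ref{l:reducing}, no link joins two of them.

We choose links $f_1,\ldots,f_\nu$ in this order, where $f_i$ covers $D_i$. Note that $f_i$ covers no other core.
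Let $\FF_i=\FF^{\{f_1,\ldots,f_i\}}$ and $\FF_0=\FF$. Then $D_i$ is a core of $\FF_{i-1}$.
Its halo sets in $\FF_{i-1}$ form a chain, and a link that covers $D_i$ covers an initial segment of this chain.
Let $f_i$ be a link whose segment is longest.
We can find it using (Q1), since the smallest halo set not covered by a link $f$, if there is one, is a core of $\FF_{i-1}^f$.

We claim that every $X \in \FF_i$ encloses one of $D_1,\ldots,D_i$ or contains one of $D_{i+1},\ldots,D_\nu$.
This is clear for $i=0$.
Let $i \ge 1$, and suppose that $X \in \FF_i$ encloses none of $D_1,\ldots,D_{i-1}$ and contains none of $D_{i+1},\ldots,D_\nu$.
By induction, every core of $\FF_{i-1}$ inside $X$ contains $D_i$, and so equals $D_i$.
Thus $X$ is a halo set of $D_i$ in $\FF_{i-1}$.
Since $f_i$ does not cover $X$, no link that covers $D_i$ does. Hence $X$ encloses $D_i$, proving the claim.

Let $M=\{f_1,\ldots,f_\nu\}$. If $\FF^M=\empt$ then $I=M$ gives (a).
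Otherwise, by Lemma~\ref{l:unsplit}, $\FF^M$ has a core $U$ that no member of $\FF^M$ splits.
By the claim, $U$ encloses a core $C$ of $\FF$.

Start with the set $I$ of those links in $M$ that have an end in $U$, and hence both ends in $U$. This set covers $C$.
A subset of $U$ that is not covered by $I$ is not covered by $M$, so $U$ is a core of $\FF^I$.
Any other core of $\FF^I$ is disjoint from $U$, and thus contains some $D_i$ with $f_i \notin I$.
Therefore $\nu(\FF^I) \le \nu-|I|+1$.
Now, as long as some link in $M \sem I$ is reducing for $\FF^I$, add it to $I$.
The inequality is preserved, and $U$ remains a core of $\FF^I$.

It remains to show that no member of $\FF^I$ splits $U$.
If $f_i \notin I$ then $D_i$ is a core of $\FF^I$ distinct from $U$, and $f_i$ is not reducing for $\FF^I$.
By Lemma~\ref{l:reducing}, some $Z_i \in \FF^I$ contains $D_i$ and both ends of $f_i$, and meets no other core of $\FF^I$.
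In particular $Z_i \cap U=\empt$.
Suppose that some member of $\FF^I$ splits $U$. An inclusion-minimal such member $X$ satisfies
\begin{equation} \label{e:whole}
D_i \subs X \ \Longrightarrow \ Z_i \subs X \qquad \mbox{for all } f_i \in M \sem I.
\end{equation}
Indeed, otherwise $X$ and $Z_i$ overlap and $Z_i \sem X$ contains no core of $\FF^I$,
so by (\ref{e:diff}) $X \sem Z_i$ is a smaller member that splits $U$.

Now let $X$ be inclusion-maximal among the members of $\FF^I$ that split $U$ and satisfy (\ref{e:whole}).
Suppose that $X$ splits some $Z_i$. Then $X,Z_i$ overlap, and by (\ref{e:whole}) $X \cap Z_i$ contains no core of $\FF^I$.
So $X \cup Z_i \in \FF^I$ by (\ref{e:iu}).
This set splits $U$, and it satisfies (\ref{e:whole}) since $Z_i$ meets no other core. This contradicts the maximality of $X$.
Hence $X$ splits no $Z_i$, and so no link in $M \sem I$ covers $X$.
Thus $X \in \FF^M$, contradicting the choice of $U$.
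\end{proof}

The algorithm has two parameters: an initial link set $K \subs E$, and a threshold $s$, which is a positive integer or $\infty$.
Besides a link set $L$ it keeps a node set $T$, and it ignores the members of $\FF$ that meet $T$.

\medskip
\noindent
{\bf Algorithm} {\sc Greedy}$(K,s)$.
Start with $L=K$ and $T=\empt$. While the family $\GG=\FF^L[V \sem T]$ is non-empty do:
\begin{enumerate}
\item If some core of $\GG$ is covered by no link in $E$, then add one of its nodes to $T$.
\item Otherwise, apply Lemma~\ref{l:step} to $\GG$ and add $I$ to $L$. In case (b), record the pair $(C,U)$.
If $U$ contains at least $s$ of the sets $U'$ recorded so far, counting $U$ itself, then call $U$ {\bf heavy} and add one of its nodes to $T$.
\end{enumerate}

Each iteration enlarges $L$ or $T$, so the running time is polynomial.
Let $(C_1,U_1),\ldots,(C_q,U_q)$ be the recorded pairs, in the order of recording. For $\tau \ge 1$ define the {\bf potential}
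\[
\ph_\tau(K)=|K|+\tau \cdot \nu(\FF^K).
\]

\begin{lemma} \label{l:greedy}
At the end of {\sc Greedy}$(K,s)$ the following holds.
\begin{enumerate}[(i)]
\item $|L| \le \ph_1(K)+q$, and $T$ is a transversal of $\FF^L$.
\item If $i<j$ then each of $C_j,U_j$ contains $U_i$ or is disjoint from it.
\item Each of $\{C_1,\ldots,C_q\}$ and $\{U_1,\ldots,U_q\}$ consists of $q$ distinct members of $\FF^K$, and is laminar, namely, no two of its sets overlap.
\item Every link in $E$ covers at most one of $C_1,\ldots,C_q$.
\end{enumerate}
\end{lemma}
\begin{proof}
The family $\GG$ only loses members during the run, so $\nu(\GG)$ never increases. Summing the bounds of Lemma~\ref{l:step} gives (i).
After $U_i$ is recorded no member of $\GG$ splits it, which gives (ii).
Some link covers $C_i$, so $C_i \subsetneq U_i$, and (iii) follows from (ii).
A link that covers $C_i$ has both ends in $U_i$, so by (ii) it does not cover $C_j$ for $j>i$.
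\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:three}]
Run {\sc Greedy}$(\empt,\infty)$. Since $E$ covers $\FF$, the set $T$ stays empty, and so $L$ covers $\FF$.
A link covers at most two cores, hence $\nu(\FF) \le 2\,\opt^*$.
By Lemma~\ref{l:greedy}(iv), $q \le \opt^*$. Thus $|L| \le \nu(\FF)+q \le 3\,\opt^*$.
\end{proof}

\section{Proof of the approximation ratio} \label{s:ratio}

The following lemma, proved in Sect.~\ref{s:lemma}, achieves ratio close to $2$ at the price of leaving a few cores.
It allows the reference solution $J$ to leave cores as well.

\begin{lemma} \label{l:partial}
Given a rooted family $\FF$, a link set $E$ that need not cover $\FF$, and an integer $s \ge 1$,
one can compute in time $n^{O(s)}$ a set $L \subs E$ such that for every $J \subs E$
\[
|L| \le \left(2+\frac{2}{s}\right)|J|+(s+3)\,\nu(\FF^J)
\qquad \mbox{and} \qquad
\nu(\FF^L) \le \frac{|J|}{s}+2\,\nu(\FF^J).
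\]
\end{lemma}

Fix an integer $m \ge 5$. For an integer $\tau \ge 1$, Lemma~\ref{l:partial} with $s=m\tau$ gives
\begin{equation} \label{e:partial}
\ph_\tau(L) \le (2+3/m)|J|+2m\tau \cdot \nu(\FF^J) \qquad \mbox{for every } J \subs E.
\end{equation}

In the rest of this section $E$ covers $\FF$, $J$ is an optimal solution, and $N=|J|$.
Even if few cores are left, covering them may take about $N$ more links.
We show that when this happens, we can find another partial solution whose potential is correspondingly smaller.

\begin{lemma} \label{l:trade}
Given $K \subs E$ and an integer $\tau \ge 1$, one can compute in time $n^{O(m^3\tau)}$
a cover $Q \subs E$ of $\FF$ and a set $K' \subs E$ such that
\[
|Q|+\ph_\tau(K') \le \ph_{m^3\tau}(K)+(2+10/m)N.
\]
\end{lemma}
\begin{proof}
Let $h=m^2\tau$, $t=m^3\tau$, and $\nu_0=\nu(\FF^K)$.
Let $Q$ be the output of {\sc Greedy}$(K,\infty)$. It covers $\FF$, and $|Q| \le |K|+\nu_0+q$.
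Represent the laminar family $\{C_1,\ldots,C_q\} \cup \{V\}$ by a tree $\TT$ with root $V$.
We may assume that $q \ge 1$ when counting leaves; these are then disjoint members of $\FF^K$, so there are at most $\nu_0$ of them.

\medskip
\noindent
{\bf Construction of $K'$.}
For $a \in \{0,\ldots,h-1\}$ let $\BB$ consist of the sets $C_i$ whose depth in $\TT$ is $a$ modulo $h$.
The {\bf cell} of a set $B \in \BB \cup \{V\}$ is the set of nodes of $B$ that lie in no smaller member of $\BB$.
The cells partition $V$. For each cell $D$ consider the family $\FF[D]$ and the links with both ends in $D$.
Let $K_D$ be a set of such links that minimizes the {\bf value} $|K_D|+\tau \cdot \nu(\FF[D]^{K_D})$ among the following candidates:
the output of Lemma~\ref{l:partial} with $s=m\tau$, and all sets of at most $t$ links.
Let $K'$ be the union of the sets $K_D$. We try every $a$ and keep the set $K'$ with the least $\ph_\tau(K')$.

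For the analysis we choose $a$ as follows. Let $J_0$ be the set of links in $J$ that cover a member of $\BB$.
By Lemma~\ref{l:greedy}(iv), the sets $J_0$ for distinct values of $a$ are disjoint, and $|\BB| \le |J_0|$.
Fix $a$ such that $|J_0| \le N/h$.
Every link in $J \sem J_0$ has both ends in one cell. Let $J_D$ be the set of such links in the cell $D$.
Call $D$ {\bf small} if $|J_D| \le t$, and {\bf large} otherwise. Let $N'$ be the sum of $|J_D|$ over the small cells.

\medskip
\noindent
{\bf Bounding $\ph_\tau(K')$.}
Let $\si_D=\nu(\FF[D]^{J_D})$. Every member of $\FF[D]^{J_D}$ is covered by a link in $J_0$, and thus contains an end of such a link.
Hence $\sum_D \si_D \le 2N/h$.
By (\ref{e:partial}), the value of $K_D$ is at most $(2+3/m)|J_D|+2m\tau\si_D$.
If $D$ is small then $J_D$ is a candidate, of value $|J_D|+\tau\si_D$, so we may subtract $|J_D|$ from this bound.

The members of $\BB$ belong to $\FF^{K'}$. By Lemma~\ref{l:basic}(ii), they split at most $|\BB|$ cores of $\FF^{K'}$.
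Any other core of $\FF^{K'}$ lies in a cell $D$ and is a core of $\FF[D]^{K_D}$. Consequently
\begin{equation} \label{e:cells}
\ph_\tau(K') \le \left(2+\frac{3}{m}\right)N-N'+\frac{4m\tau N}{h}+\frac{\tau N}{h} \le \left(2+\frac{8}{m}\right)N-N'.
\end{equation}

\noindent
{\bf Bounding $q$.}
Assign each $C_i \notin \BB$ to the smallest $B \in \BB \cup \{V\}$ that contains it.
Let $q_B$ be the number of sets assigned to $B$, and let $D$ be the cell of $B$. We bound $q_B$ in two ways.

First, let $C_i$ be assigned to $B$ and let $e_i \in J$ cover $C_i$. This link covers no other set of $\TT$.
So $e_i \notin J_0$, and its end in $C_i$ lies in no smaller set of $\TT$. Hence $e_i \in J_D$.
The links $e_i$ are distinct, thus $q_B \le |J_D|$.

Second, $B$ and the sets assigned to it form a subtree of $\TT$ of height less than $h$.
If this subtree has $\ell_B$ leaves then $q_B \le h\ell_B$.
In a rooted tree, the number of leaves minus $1$ equals the sum over the non-leaf nodes of the number of children minus $1$.
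Our subtrees are node-disjoint, so $\sum_B(\ell_B-1) \le \nu_0$.

Use the first bound for the small cells, and the second for the large cells, of which there are at most $N/t$. This gives
\begin{equation} \label{e:q}
q \le |\BB|+N'+h(N/t+\nu_0) \le N'+2N/m+h\nu_0.
\end{equation}
Adding (\ref{e:cells}) and (\ref{e:q}) we get
$|Q|+\ph_\tau(K') \le |K|+(h+1)\nu_0+(2+10/m)N$, and the lemma follows since $h+1 \le m^3\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $m=\max\{5,\lceil 13/\eps \rceil\}$, and let $\tau_j=m^{3(m-j)}$ for $j=0,\ldots,m$.
Since $\FF^J=\empt$, by (\ref{e:partial}) we can compute a set $K_0$ with $\ph_{\tau_0}(K_0) \le 3N$.
For $j=1,\ldots,m$ apply Lemma~\ref{l:trade} to $K_{j-1}$ and $\tau_j$. We obtain a cover $Q_j$ and a set $K_j$ such that
\[
|Q_j|+\ph_{\tau_j}(K_j) \le \ph_{\tau_{j-1}}(K_{j-1})+(2+10/m)N.
\]
The potentials telescope, so $\sum_{j=1}^m |Q_j| \le 3N+(2m+10)N$.
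The smallest of the covers $Q_j$ therefore has size at most $(2+13/m)N \le (2+\eps)N$.
The running time is $n^{O(m\tau_0)}$.
\end{proof}

\section{Proof of Lemma~\ref{l:partial}} \label{s:lemma}

Fix any $J \subs E$; it is used only in the analysis.
Let $N=|J|$, let $\si=\nu(\FF^J)$, and let $\Si$ be a transversal of $\FF^J$ of size $\si$.
Consider a run of {\sc Greedy}$(K,s)$ for an arbitrary $K \subs E$, with output $L$ and recorded pairs $(C_1,U_1),\ldots,(C_q,U_q)$.
Call the sets $U_i$ that are not heavy {\bf light}.

\begin{lemma} \label{l:run}
We have $q \le N+s\si$ and $\nu(\FF^L) \le q/s+\si$.
Moreover, there is a set $P \subs J$ with $|P| \ge q-q/s-s\si$, whose links are assigned to distinct light sets,
such that each link has both ends in the set it is assigned to.
\end{lemma}
\begin{proof}
A heavy set is contained in no other set $U_j$, since the sets recorded after it avoid $T$.
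So the heavy sets are pairwise disjoint. Each contains at least $s$ of the sets $U_j$, hence at most $q/s$ sets are heavy.

The sets $U_i$ that contain a given node form a chain, and all of them except possibly the largest are light.
A light set contains fewer than $s$ sets $U_j$, so the chain has at most $s$ members.
Thus at most $s\si$ of the sets $C_i$ meet $\Si$.
Any other set $C_i$ is not in $\FF^J$, so it is covered by a link $e_i \in J$.
This link has both ends in $U_i$, and the links $e_i$ are distinct by Lemma~\ref{l:greedy}(iv).
Hence $q \le N+s\si$, and we can take as $P$ the set of those links $e_i$ for which $U_i$ is light.

Finally, consider the cores of $\GG$ that are handled in step~1.
Each of them is a core of $\FF^L$ when it is handled, and it remains one until the end, since no link covers it.
They are distinct, because each avoids the nodes placed in $T$ earlier.
So they are pairwise disjoint members of $\FF^J$, and there are at most $\si$ of them.
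Therefore $\nu(\FF^L) \le |T| \le q/s+\si$.
\end{proof}

We now use the light sets to construct a new initial link set, whose potential is almost as small as the bound that $P$ itself would give.

\begin{lemma} \label{l:regions}
From the recorded pairs one can compute in time $n^{O(s)}$, without knowing $J$, a set $K' \subs E$ such that
\[
\ph_1(K') \le 2N-|P|+\si+q/s.
\]
\end{lemma}
\begin{proof}
Let the {\bf weight} $w(R)$ of a set $R$ be the number of light sets it contains.
We maintain pairwise disjoint members of $\FF$, called {\bf regions}, such that
every light set lies in a region and every region has weight less than $s$.
Initially the regions are the inclusion-maximal light sets. The weights of the regions always sum to at most $q$.

For each region $R$, find by enumeration a set $K_R$ of fewer than $s$ links, all with both ends in $R$,
that minimizes $|K_R|+\nu(\FF[R]^{K_R})$. Let $K'$ be the union of the sets $K_R$.
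Note that every region belongs to $\FF^{K'}$.

Call a core $X$ of $\FF^{K'}$ {\bf straddling} if it meets some region but is contained in none.
Let $R_1,\ldots,R_p$ be the regions that meet such $X$. Each of them splits $X$.
We claim that $Y_j=X \cup R_1 \cup \cdots \cup R_j$ belongs to $\FF^{K'}$ for $j=0,\ldots,p$.
Indeed, $Y_{j-1}$ and $R_j$ overlap, and their intersection $X \cap R_j$ is a proper subset of the core $X$.
So the claim follows by induction from (\ref{e:iu}).

If there is a straddling core with $w(R_1)+\cdots+w(R_p)<s$, then we replace $R_1,\ldots,R_p$ by the single region $Y_p$ and recompute $K'$.
The new region is disjoint from the other regions, and its weight is $w(R_1)+\cdots+w(R_p)$.
Each such operation decreases the number of regions or enlarges their union, so there are at most $2n$ operations.
Consider the final regions and the final set $K'$. The cores of $\FF^{K'}$ are of three types.

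\begin{itemize}
\item
{\em Straddling cores.}
Each of them meets regions of total weight at least $s$, and by Lemma~\ref{l:basic}(ii) a region meets at most one of them.
So there are at most $q/s$ such cores.
\item
{\em Cores disjoint from all regions.}
Let $\Ga$ consist of $\Si$ and the ends of the links in $J \sem P$.
Then $|\Ga| \le \si+2(N-|P|)$.
Moreover, $\Ga$ is a transversal of $\FF^P$, since a member of $\FF^P$ either belongs to $\FF^J$ or is covered by $J \sem P$.
Every link of $P$ has both ends in one region.
So a core that is disjoint from all regions belongs to $\FF^P$, and contains a node of $\Ga$ that lies in no region.
\item
{\em Cores inside a region $R$.}
These are the cores of $\FF[R]^{K_R}$. Let $P_R$ be the set of links of $P$ with both ends in $R$.
Then $|P_R| \le w(R)<s$ and $\FF[R]^{P_R} \subs \FF^P$. By the choice of $K_R$,
\[
|K_R|+\nu(\FF[R]^{K_R}) \le |P_R|+\nu(\FF[R]^{P_R}) \le |P_R|+|\Ga \cap R|.
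\]
\end{itemize}
Summing over the three types gives $\ph_1(K') \le |P|+|\Ga|+q/s \le 2N-|P|+\si+q/s$.
\end{proof}

\noindent
{\bf The algorithm.}
Start with $K=\empt$. Run {\sc Greedy}$(K,s)$ to obtain $L$, and compute $K'$ as in Lemma~\ref{l:regions}.
If $\ph_1(K')<\ph_1(K)$ then set $K=K'$ and repeat. Otherwise return $L$.

\medskip

The potential $\ph_1(K)$ is a non-negative integer and is initially at most $n$, so there are at most $n+1$ rounds.
In the last round $\ph_1(K) \le \ph_1(K')$. Hence by Lemmas \ref{l:greedy}(i), \ref{l:regions}, and \ref{l:run},
\[
|L| \le \ph_1(K')+q \le 2N+(q-|P|)+\si+\frac{q}{s} \le 2N+\frac{2q}{s}+(s+1)\si \le \left(2+\frac{2}{s}\right)N+(s+3)\si.
\]
Lemma~\ref{l:run} also gives $\nu(\FF^L) \le q/s+\si \le N/s+2\si$.
The algorithm does not depend on $J$, so both bounds hold for every $J \subs E$.
This completes the proof of Lemma~\ref{l:partial}, and with it the proof of Theorem~\ref{t:main}.

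\section{A unit cost example for the primal-dual algorithms} \label{s:example}

We refer to the two algorithms as they are described in \cite{NK}.
They raise the dual variables of the cores, add all links that become tight in some fixed order, and finish with a reverse delete.
The classic algorithm uses rate $1$ for all cores.
The multi-rate algorithm lowers the rate of a core only if it meets halo sets of at least two other cores.
Here cores and halo sets are taken in the symmetric family $\FF_H^k$.

\begin{proposition}
For every $p \ge 1$ there is an instance of {\sc Min-Size Small Cuts Cover} with $k=3$ and $\opt \le p+2$,
on which both algorithms return $4p$ links for a suitable order of the links.
\end{proposition}
\begin{proof}
Let $H$ be the path $c_0,a_1,b_1,c_1,\ldots,a_{2p},b_{2p},c_{2p},a_{2p+1}$,
in which the edges $a_ib_i$ and $b_ic_i$ are doubled. Let $D_i=\{a_i,b_i,c_i\}$ for $1 \le i \le 2p$.
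Up to complements, $\FF_H^3$ consists of the proper prefixes of the path and the sets $D_i \cup \cdots \cup D_j$ with $i \le j$.
The cores are $\{c_0\}$, $\{a_{2p+1}\}$, and the sets $D_i$. Let $E=I \cup I'$, where
\[
I=\{c_{i-1}b_i,\ b_ia_{i+1}: 1 \le i \le 2p\}, \qquad I'=\{c_0a_{2p+1}\} \cup \{b_ib_{i+p}: 1 \le i \le p\}.
\]
The set $I$ is a cover. It is inclusion-minimal, since each of the $4p$ prefixes that end in some $a_i$ or $b_i$, $i \le 2p$,
is covered by exactly one link of $I$, and these links are distinct.
The set $I' \cup \{c_0b_1\}$ is also a cover: $c_0a_{2p+1}$ covers the prefixes, $c_0b_1$ covers $D_1 \cup \cdots \cup D_{2p}$,
and the links $b_ib_{i+p}$ cover all other sets $D_i \cup \cdots \cup D_j$. So $\opt \le p+2$.

The only halo set of $D_i$ is $D_i$ itself.
Apart from their own cores, the halo sets of $\{c_0\}$ meet only $D_1$, and those of $\{a_{2p+1}\}$ meet only $D_{2p}$.
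Hence both algorithms use rate $1$ for all cores.
Every link joins two cores, so all links become tight together.
If the links of $I$ come first in the order, then the reverse delete removes $I'$ and keeps $I$.
\end{proof}

\section{Concluding remarks}

For unit costs, covering all cuts of size $<k$ can be approximated almost as well as the classic guarantee for uncrossable families.
The main question left open is whether this remains true for arbitrary costs.
Our proof relies on unit costs in the potential $\ph_1$, which gives every core the same price.
With arbitrary costs, the right price of a core depends on the links that the optimal solution uses to cover its halo sets, and we do not know these links.
For unit costs it remains open whether the ratio can be pushed below $2$, and whether the integrality gap of the standard LP is exactly $2$.

\end{document}
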